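\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wP}{\widehat P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}

\title{The Orbit Space Approach to Compact Linear Groups:\\
The Complete Intersection Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to homeomorphism, the orbit spaces of all compact linear
groups whose basic invariants satisfy one relation or, more generally, form a
complete intersection. The quotient of the unit sphere is a closed ball if it
has a stratum of codimension one, and a sphere otherwise. This extends to any
number of invariants the circle found by Sartori and Valente for three
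invariants and one relation. For an arbitrary group with $q$ basic invariants,
whose variety of relations is defined by $r$ equations, the quotient is
$(q-r-2)$-connected, and this bound is sharp. When there is one relation and no
stratum of codimension one, the quotient bounds a weighted star-shaped body,
throughout which the $\wP$-matrix is positive semidefinite.
\end{abstract}

\section{The Orbit Space Approach}

In Landau's theory, and in other models of symmetry breaking, one minimizes a
potential invariant under a compact group $G\subset{\rm O}(n)$. The natural
domain of the potential is the orbit space $\R^n/G$. A minimal integrity basis
(MIB) $p=(p_1,\dots,p_q)$ of the invariant polynomials embeds this space in
$\R^q$. The image is the set where the relations among the $p_a$ hold and the
Gram matrix $\wP(p)$ of their gradients is positive semidefinite \cite{PS,Sar}.

Sartori and Talamini \cite{ST} found the possible matrices $\wP$ for coregular
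groups, those without relations, when $q\le4$. Valente \cite{Val}, reporting
joint work with Sartori \cite{SV}, treated three invariants with one relation.
In that case the quotient of the unit sphere is always a circle, and $\wP$
coincides with a matrix of the coregular list. The method is an explicit
solution of a differential equation, for a fixed value of $q$.

Other results restrict either the dimension or the group. Straume \cite{Str}
described the orbit spaces of dimension at most three. Styrt \cite{Sty} studied
when $\R^n/G$ is a manifold for particular identity components, such as tori
and simple groups of dimension three. A finite group with complete intersection
invariants is generated by reflections and rotations, by Kac and Watanabe
\cite{KW}. Lange \cite{Lan} proved, partly by classification, that the quotient
of the sphere by such a group is a sphere or a ball. Thus the finite case of
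our Theorem~\ref{B} follows from \cite{KW,Lan}.

Here $G$ and $q$ are arbitrary, and no classification of groups is used. We
compare the real orbit space with the complex variety of the relations, whose
topology is controlled by the number of its equations. Section~2 fixes the
setting, Section~3 derives the constraints, and Section~4 draws the
conclusions.

\section{Non-Coregular Groups and Complete Intersections}

Put $V=\R^n$ with $n\ge1$, and $A=\R[V]^G$. Let $\fg$ be the Lie algebra of
$G$, let $S$ be the unit sphere, and let $X=S/G$. The space $X$ is a finite
polyhedron and $V/G$ is the open cone over it. The $p_a$ are homogeneous of
degrees $d_a$, and we give the coordinate $p_a$ the weight $d_a$.

The \emph{variety of the relations} is $\Z=p(\C^n)\subset\C^q$. It is
irreducible, of dimension $k=\dim V/G$, and it is stable under
$p_a\mapsto t^{d_a}p_a$. The pair $(q,k)$ is the \emph{r-type} of $G$. We call
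$G$ a \emph{complete intersection} if its ideal of relations is generated by
$q-k$ polynomials. Every group of r-type $(q,q)$ or $(q,q-1)$ is one, since a
prime ideal of height one in a polynomial ring is principal.

We use the following standard facts.

\medskip\noindent{\bf Minimal vectors} \cite{KN}. Let
\[
M=\{x+iy\in\C^n:\ \langle\xi x,y\rangle=0\ \text{for all }\xi\in\fg\}.
\]
The map $p:M\to\Z$ is proper and onto, and its fibres are the $G$-orbits. Hence
$\Z\cong M/G$. Note that $M$ contains $V$ and $iV$, and that it is stable under
separate real rescalings of $x$ and $y$.

\medskip\noindent{\bf Slices} \cite{Bre,Luna,Sch}. For $x\in S$, write the
normal space to the orbit as $\R x\oplus W_x$, with $W_x\perp x$. The isotropy
group $G_x$ acts on $W_x$. The class $[x]$ has a neighbourhood in $X$
homeomorphic to $W_x/G_x$, by a map that sends $[x]$ to the origin and
preserves the dimensions of the isotropy strata. Moreover, the completed local
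ring of $\Z$ at $p(x)$ is isomorphic to the completion at the origin of
$\C[W_x]^{G_x}[t]$.

A local ring is a complete intersection exactly when its completion is, and a
positively graded algebra is one exactly when its local ring at the origin is
\cite[\S2.3]{BH}. Adjoining a variable does not affect the property. Therefore:

\begin{lemma}\label{slice}
If $G$ is a complete intersection and $k\ge2$, then each $(G_x,W_x)$ is a
complete intersection whose orbit space has dimension $k-1$.
\end{lemma}

\noindent{\bf Walls.} A \emph{wall} is an isotropy stratum of $V/G$ of
dimension $k-1$. Let $B\subset V$ be the preimage of the closure of the union
of the walls. The closure of the stratum of isotropy type $(K)$ has preimage
$G\cdot V^K$ \cite{Sch}. So $B$ is a finite union of such sets. Since strata
are cones, the slice theorem gives, for $k\ge2$ and $x\in S$,
\begin{equation}\label{wall}
x\in B\iff (G_x,W_x)\text{ has a wall.}
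\end{equation}

\section{Characterizing the Orbit Spaces}

\subsection{Conditions imposed by the number of relations}

Suppose that $\Z$ is the common zero set of $r$ polynomials. They need not
generate its ideal. Necessarily $q-r\le k\le n$. The following argument is
modelled on the connectivity theorems for Milnor fibres \cite{Mil,Hamm}. We
write $H^*_c$ for cohomology with compact supports and coefficients in an
arbitrary field.

\begin{lemma}\label{AF}
If $Y\subset\C^N$ is the zero set of $m$ polynomials, then $H^i_c(Y)=0$ for
$i<N-m$.
\end{lemma}

\begin{proof}
This is classical. The complement $U$ is a union of $m$ affine open sets whose
intersections are affine. These have no homology above degree $N$, by
Andreotti--Frankel \cite{AF}. By Mayer--Vietoris, $H_j(U)=0$ for $j\ge N+m$. By
Poincar\'e duality, $H^i_c(U)=0$ for $i\le N-m$. Now use the exact sequence
$H^i_c(\C^N)\to H^i_c(Y)\to H^{i+1}_c(U)$.
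\end{proof}

\begin{proposition}\label{hom}
$\widetilde H_j(X;\mathbb Z)=0$ for $j\le q-r-2$.
\end{proposition}

\begin{proof}
The invariant $\sum x_i^2$ defines a polynomial function $Q$ on $\Z$. On $M$ it
is given by
\[
Q(x+iy)=|x|^2-|y|^2+2i\langle x,y\rangle .
\]
Put $\Z_1=\{Q=1\}$, $\Z_+=\{{\rm Re}\,Q>0\}$ and $\Z_-=\Z\setminus\Z_+$.

The map $(u,\zeta)\mapsto(\zeta^{d_a/2}u_a)_a$, with the principal square root,
is a homeomorphism from $\Z_1\times\{{\rm Re}\,\zeta>0\}$ onto $\Z_+$. Hence
$H^i_c(\Z_+)=H^{i-2}_c(\Z_1)$. Since $\Z_1$ is defined by $r+1$ equations,
Lemma~\ref{AF} shows that this group vanishes for $i\le q-r$. The same lemma
gives $H^i_c(\Z)=0$ for $i<q-r$. The exact sequence
\[
H^i_c(\Z)\longrightarrow H^i_c(\Z_-)\longrightarrow H^{i+1}_c(\Z_+)
\]
then gives $H^i_c(\Z_-)=0$ for $i<q-r$.

On the other hand, $\Z_-\cong\{x+iy\in M:|x|\le|y|\}/G$. The homotopy
$x+iy\mapsto tx+iy$, $0\le t\le1$, preserves this subset of $M$ and commutes
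with $G$. It is proper, because $|y|^2\ge\frac12|x+iy|^2$ there. So $\Z_-$ is
properly homotopy equivalent to $iV/G$, the open cone over $X$, and
\[
H^i_c(\Z_-)=\widetilde H^{i-1}(X).
\]
Thus $\widetilde H^j(X)=0$ for $j\le q-r-2$ over every field. As $X$ is a
finite polyhedron, the integral statement follows.
\end{proof}

For the fundamental group we adapt the covering argument of \cite{KW}. We need
two theorems. By Hamm \cite{Hamm}, if an analytic germ in $\C^q$ is defined by
$r$ equations, its intersection with a small sphere is $(q-r-2)$-connected. By
Armstrong \cite{Arm}, if a compact Lie group $G$ acts on a simply connected
manifold, the orbit space has fundamental group $G/G_1$. Here $G_1$ is
generated by the identity component and the elements that fix some point.

\begin{proposition}\label{pi}
If $q-r\ge3$, then $X$ is simply connected.
\end{proposition}

\begin{proof}
We have $n\ge3$, so $\pi_1(X)=G/G_1$, where $G_1$ refers to the action on $S$.
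The set $M^*=M\setminus\{0\}$ is path connected. Indeed, rescaling joins each
of its points to $V\setminus\{0\}$ or $iV\setminus\{0\}$, and $iy$ is joined to
$y$ by a segment in $M^*$.

An element that fixes $x+iy\in M^*$ fixes both $x$ and $y$, so it lies in
$G_1$. Hence the finite group $G/G_1$ acts freely on $M^*/G_1$, and
\[
M^*/G_1\longrightarrow M^*/G\cong\Z\setminus\{0\}
\]
is a connected covering of degree $|G/G_1|$. By weighted scaling,
$\Z\setminus\{0\}$ is homotopy equivalent to its intersection with a small
sphere. It is therefore simply connected by Hamm's theorem, and $G=G_1$.
\end{proof}

\subsection{Boundary conditions at the walls}

For coregular groups, the equation of the boundary satisfies a \emph{master
relation}, which forces it to have a single interior critical point \cite{ST}.
In general the walls need not have a principal ideal in $A$. We show that a
function with the same two properties nevertheless exists.

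\begin{proposition}\label{H}
Let $k\ge2$ and let $G$ have a wall. There is a homogeneous invariant $H\ge0$
with zero set $B$ such that
\begin{equation}\label{mH}
\langle\nabla p_a,\nabla H\rangle=\lambda_aH,\qquad\lambda_a\in A,\quad
a=1,\dots,q.
\end{equation}
The restriction $H|_S$ has exactly one critical orbit outside $B$.
\end{proposition}

\begin{proof}
Fix a wall of type $(K)$, and let $\fp$ be the kernel of the restriction
$A\to\R[V^K]$. It is a homogeneous prime ideal. It has height one, because
$\dim p(V^K)=k-1$.

\emph{Step 1: the zero set of $\fp$ in $V$ is $G\cdot V^K$.} One inclusion is
clear. Suppose that $\fp$ vanishes at $x\in V$. Then $p(x)$ lies in the Zariski
closure of the constructible set $p(V^K\otimes\C)$, which is also its Euclidean
closure. So $p(z_j)\to p(x)$ for some $z_j=x_j+iy_j\in V^K\otimes\C$. Choose
each $z_j$ of least norm among the points of $V^K\otimes\C$ with the same
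image.

If $\xi\in\fg$ commutes with $K$, then $\exp(it\xi)$ preserves both
$V^K\otimes\C$ and $p$. Differentiating the norm at $t=0$ gives
$\langle\xi x_j,y_j\rangle=0$. For any $\xi\in\fg$, this scalar product is
unchanged when $\xi$ is averaged over $K$. Hence $z_j\in M$. By properness, a
subsequence converges to some $z\in M$, fixed by $K$, with $p(z)=p(x)$. Then
$z\in G\cdot x$, so $x\in G\cdot V^K$.

\emph{Step 2: an equation for the wall.} Let $h$ be the greatest common divisor
in $\R[V]$ of the elements of $\fp$. It is homogeneous and $G$-invariant up to
sign, so $h^2\in A$.

Take $0\ne b\in\fp$, with irreducible factors $f_1,\dots,f_s$ in $\R[V]$.
Suppose that each $(f_i)\cap A$ contained an element $b_i\notin\fp$. Then
$b_1\cdots b_s/b$ would be an invariant polynomial, and $b_1\cdots b_s$ would
lie in the prime $\fp$, which is impossible. So $(f_i)\cap A\subset\fp$ for
some $i$. Equality holds, because $(f_i)\cap A$ is a nonzero prime and $\fp$
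has height one. Thus $f_i$ divides $h$, and $h^2\in\fp$. Since $h$ also divides
every element of $\fp$, its zero set is that of $\fp$.

\emph{Step 3: the master relation.} The field $\nabla p_a$ is equivariant,
hence tangent to $V^K$. So the derivation
$D=\langle\nabla p_a,\nabla\,\cdot\,\rangle$ preserves $\fp$. If $hj\in\fp$,
then $h$ divides $D(hj)$, and therefore divides $j\,Dh$. These cofactors $j$
have no common factor, so $h$ divides $Dh$. Now let $H$ be the product of the
polynomials $h^2$ over all walls. It has zero set $B$ and satisfies (\ref{mH}),
with $\lambda_a$ homogeneous of degree $d_a-2$.

\emph{Step 4: critical points.} Let $w=\deg H>0$. At a critical point
$x\in S\setminus B$ we have $\nabla H=wH(x)\,x$. By (\ref{mH}) and Euler's
identity,
\[
w\,d_a\,p_a(x)=\lambda_a(x),\qquad a=1,\dots,q.
\]
Each $\lambda_a$ is a polynomial in basic invariants of degree less than $d_a$.
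These equations therefore determine $p(x)$ recursively, and so determine the
orbit. The maximum of $H|_S$ provides one such orbit.
\end{proof}

\subsection{Positivity of the matrices $\wP(p)$}

In this subsection there is no group. Let $d_q=2$. Let $\wP$ be a real
symmetric matrix of weighted homogeneous polynomials, such that
\begin{equation}\label{form}
\wP_{ab}\text{ has weight }d_a+d_b-2,\qquad\wP_{aq}=2d_ap_a .
\end{equation}
Let $F\neq0$ be weighted homogeneous of weight $e>0$, and assume the canonical
equation of \cite{ST,Val}:
\begin{equation}\label{can}
\sum_{b=1}^q\wP_{ab}\,\partial_bF=2e\,\delta_{aq}F,\qquad a=1,\dots,q.
\end{equation}
On the hyperplane $\Pi=\{p_q=1\}$ use the coordinates $u=(p_1,\dots,p_{q-1})$.
Put $t\cdot u=(t^{d_a}u_a)$ and $\mathcal E=\sum d_au_a\partial_a$. A
\emph{ray} is a curve $\{t\cdot u:t>0\}$ with $u\ne0$.

In the axiomatic approach, positivity of $\wP$ is a condition imposed on the
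solutions of (\ref{can}). We show that on a bounded component it is automatic.
The operator used below is of the kind studied by Bakry, Orevkov and Zani
\cite{BOZ}, who take positivity as a hypothesis.

\begin{proposition}\label{pos}
Let $\Omega$ be a bounded component of $\{F\ne0\}\cap\Pi$. Then it is the only
bounded component, it contains $u=0$, and $\wP\ge0$ on $\overline\Omega$. Every
ray meets $\partial\Omega$ exactly once.
\end{proposition}

\begin{proof}
For $a,b<q$ put $g_{ab}=\wP_{ab}-d_ad_bu_au_b$ on $\Pi$. This is the Schur
complement of $\wP_{qq}=4$, so $\wP\ge0$ exactly where $g\ge0$. Equation
(\ref{can}) and Euler's identity give
\begin{equation}\label{gF}
\sum_{b<q}g_{ab}\,\partial_bF=-e\,d_au_aF .
\end{equation}
So $u=0$ is the only possible critical point of $F|_\Pi$ with $F\ne0$. Every
bounded component contains an extremum of $F$, which proves the first two
claims. We may assume $F>0$ on $\Omega$.

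Define
\[
Lf=F^{-2}\sum_{a,b<q}\partial_a\bigl(F^2g_{ab}\,\partial_bf\bigr)
=\sum_{a,b<q}\partial_a(g_{ab}\,\partial_bf)-2e\,\mathcal Ef .
\]
By (\ref{form}), a monomial $f$ of weight $\nu$ satisfies
\[
Lf=-\nu\Bigl(\nu+2e+\sum_{a<q}d_a\Bigr)f+\text{terms of lower weight}.
\]
Thus $L$ preserves each space of polynomials of bounded weight, and its
eigenvalues there are nonpositive. The function equal to $F^2$ on $\Omega$ and
to $0$ elsewhere is $C^1$, with compact support. Integration by parts gives
\[
\int_\Omega(Lf_1)f_2\,F^2du=-\int_\Omega g(df_1,df_2)\,F^2du .
\]
Hence $L$ is symmetric for the scalar product of $L^2(\Omega,F^2du)$, and so it
is negative semidefinite on polynomials. This means that
$\int_\Omega g(df,df)F^2du\ge0$ for every polynomial $f$. By $C^1$
approximation, the same holds for $f\in C_c^\infty(\Omega)$.

Apply this to $\chi\cos(\tau\eta\cdot u)$ and $\chi\sin(\tau\eta\cdot u)$, where
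$\chi\in C_c^\infty(\Omega)$ and $\eta\in\R^{q-1}$. Adding, dividing by $\tau^2$
and letting $\tau\to\infty$, we get $\int\chi^2g(\eta,\eta)F^2du\ge0$.
Therefore $g\ge0$ on $\overline\Omega$.

By (\ref{gF}), $0\le g(dF,dF)=-eF\,\mathcal EF$, so $\mathcal EF\le0$ on
$\Omega$. Let $u\in\Omega$ and let $t$ decrease from $1$ to $0$. Then
$F(t\cdot u)$ cannot decrease while $t\cdot u\in\Omega$, so the point never
leaves $\Omega$. By continuity, $t\mapsto F(t\cdot u)$ is nonincreasing on
$[0,1]$ for every $u\in\overline\Omega$. If a ray met $\partial\Omega$ twice,
this polynomial in $t$ would vanish on an interval, contradicting $F(0)>0$.
Finally, each ray meets $\partial\Omega$, because $\Omega$ is a bounded
neighbourhood of $0$.
\end{proof}

\section{The results}

\noindent{\bf Arbitrary groups.}

\begin{theorem}\label{A}
Let $G$ be a compact linear group with $q$ basic invariants. If its variety of
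relations is the zero set of $r$ polynomials, then $S/G$ is
$(q-r-2)$-connected.
\end{theorem}

\begin{proof}
For $q-r\le1$ there is nothing to prove. For $q-r=2$ we have $n\ge2$, so $X$ is
connected. For $q-r\ge3$, combine Propositions~\ref{hom} and \ref{pi} with the
Hurewicz theorem.
\end{proof}

The bound is sharp. For ${\rm U}(1)$ acting by scalars on $\C^N$, $N\ge2$, we
have $q=N^2$, and $\Z$ consists of the $N\times N$ matrices of rank at most
one. This variety can be defined by $N^2-3$ equations \cite{BS}. The quotient
$X=\C P^{N-1}$ is simply connected but not $2$-connected.

\medskip\noindent{\bf Complete intersections.}

\begin{theorem}\label{B}
Let $G$ be a compact linear group of r-type $(q,k)$ which is a complete
intersection.
\begin{itemize}
\item[i)] If $G$ has no wall, then $S/G$ is homeomorphic to the sphere
$S^{k-1}$, and $\R^n/G$ to $\R^k$.
\item[ii)] If $G$ has a wall, then $S/G$ is homeomorphic to the closed ball
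$D^{k-1}$, and $\R^n/G$ to $\R^{k-1}\times[0,\infty)$. The boundary is the
closure of the union of the walls.
\end{itemize}
\end{theorem}

We use the topological Poincar\'e theorem: a closed manifold homotopy
equivalent to $S^m$ is homeomorphic to $S^m$ \cite{Poi}. We also use three
theorems of Brown \cite{Bro}. The boundary of a manifold has a collar. A
bicollared $(m-1)$-sphere in $\R^m$ bounds a closed ball. An increasing union
of open subsets homeomorphic to $\R^m$ is homeomorphic to $\R^m$.

\begin{proof}
We use induction on $k$. The statements about $\R^n/G$ follow from those about
$X$ by taking cones. If $k=1$, either $G$ is trivial and $n=1$, or $G$ is
transitive on $S$. In the first case $X=S^0$ and there is no wall. In the
second case $X$ is a point and the origin is a wall.

Let $k\ge2$ and $m=k-1$. By Lemma~\ref{slice}, the induction hypothesis applies
to every slice. By (\ref{wall}), a point $[x]\in X$ has a neighbourhood
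homeomorphic to $\R^m$ if $x\notin B$. If $x\in B$, it has a neighbourhood
homeomorphic to a half-space, with $[x]$ on its boundary. Thus $X$ is a compact
connected topological $m$-manifold with $\partial X=(B\cap S)/G$.

Suppose there is no wall. Then $X$ is closed, and for $m=1$ it is a circle. For
$m\ge2$, Theorem~\ref{A} with $r=q-k$ shows that $X$ is $(m-1)$-connected. It
is therefore a homotopy sphere, and so $X\cong S^m$.

Suppose there is a wall. Then $\partial X\neq\emptyset$, and for $m=1$ the space
$X$ is an interval. Let $m\ge2$ and $Y=X\setminus\partial X$. Take $H$ from
Proposition~\ref{H}, and let $c\in Y$ be its critical orbit, where $H$ is
maximal. The gradient flow of $H|_S$ is equivariant and fixes $B\cap S$
pointwise. It thus induces homeomorphisms $\phi_t$ of $Y$.

Choose an open neighbourhood $U\cong\R^m$ of $c$ in $Y$. It contains
$\{H>\max H-\delta\}$ for some $\delta>0$. For each $\varepsilon>0$, the norm
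of the gradient has a positive lower bound on
$\{\varepsilon\le H\le\max H-\delta\}$. So every compact subset of $Y$ lies in
$\phi_{-t}(U)$ for large $t$, and hence in a relatively compact open cell. It
follows that $Y$ is an increasing union of open cells, and $Y\cong\R^m$.

The open collars of $\partial X$ in $Y$, and the complements of closed round
balls in $\R^m$, are two cofinal systems of neighbourhoods of infinity. Within
each system the inclusions are homotopy equivalences. Interleaving the two
systems shows that $\partial X$ is homotopy equivalent to $S^{m-1}$, hence
homeomorphic to it. The inner end of a collar is then a bicollared sphere in
$\R^m$, and it bounds a closed ball. That ball is $X$ with an open collar
removed, so it is homeomorphic to $X$.
\end{proof}

The gradient flow argument is an algebraic counterpart of Perelman's soul
theorem for positively curved spaces with boundary \cite{Per}.

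\medskip\noindent{\bf One relation.} Theorem~\ref{B} covers every group of
r-type $(q,q-1)$. For such a group $q\ge3$, since groups with $k=1$ are
coregular, and we may take $p_q=|x|^2$. By a \emph{$\wP$-matrix} of $G$ we mean
a symmetric matrix satisfying (\ref{form}) and
$\wP_{ab}(p(x))=\langle\nabla p_a,\nabla p_b\rangle$. A priori it is determined
only modulo the relation.

\begin{theorem}\label{C}
Let $G$ have r-type $(q,q-1)$ and no wall. Then $p(S)$ is a topological
$(q-2)$-sphere in $\Pi\cong\R^{q-1}$. Let $E$ be the bounded component of its
complement.
\begin{itemize}
\item[i)] For a given MIB the $\wP$-matrix is unique, and it is positive
semidefinite on all of $\overline E$.
\item[ii)] For a suitable MIB, $0\in E$ and every ray meets $p(S)$ exactly
once.
\end{itemize}
\end{theorem}

\begin{proof}
The first sentence is Theorem~\ref{B}. By the Jordan--Brouwer theorem, $E$
exists and $\partial E=p(S)$.

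Let $F$, of weight $e$, generate the relations, and fix a $\wP$-matrix. The
polynomial $\sum_b\wP_{ab}\partial_bF$ vanishes on $p(V)$, so it equals
$\mu_aF$ for some $\mu_a$. The derivation $\Lambda=\sum\mu_a\partial_a$ lowers
weights by two, and $\Lambda p_q=2e$. For $a<q$ put
\[
p'_a=\sum_{j\ge0}\frac1{j!}\Bigl(-\frac{p_q}{2e}\Bigr)^j\Lambda^jp_a .
\]
The sum is finite and $\Lambda p'_a=0$. The change of variables is triangular,
so $(p'_1,\dots,p'_{q-1},p_q)$ is a MIB. With $\wP$ transformed as a tensor, it
satisfies (\ref{form}) and (\ref{can}). This is the canonical basis of
\cite{ST,SV}, and we work in it.

Since $F$ vanishes on $\partial E$, every component of $E\cap\{F\ne0\}$ is a
bounded component of $\Pi\cap\{F\neq0\}$. By Proposition~\ref{pos} there is
just one, $\Omega$. It is dense in $E$, so $\overline E=\overline\Omega$ and
$p(S)\subset\partial\Omega$. The compact set $\partial\Omega$ maps continuously
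and bijectively onto the space of rays, which is $S^{q-2}$. So $\partial\Omega$
is a $(q-2)$-sphere containing the $(q-2)$-sphere $p(S)$. By invariance of
domain they coincide. Proposition~\ref{pos} now gives ii), and $\wP\ge0$ on
$\overline E$. This inequality is unaffected by the change of MIB.

If $\wP$ and $\wP'$ are two $\wP$-matrices, so is $\wP+s(\wP'-\wP)$ for every
real $s$. All of these are positive semidefinite on $E$. Hence $\wP'=\wP$ on
$E$, and then everywhere, by polynomiality and homogeneity.
\end{proof}

For $q=3$ the sphere is the circle of \cite{Val,SV}, and $\overline E$ is the
disc on which the same matrix describes a coregular orbit space.
Theorem~\ref{C} shows that the positivity behind this coincidence holds for
every $q$. We do not claim that $\overline E$ always comes from a group.

\medskip\noindent{\bf Examples and scope.} Both cases of Theorem~\ref{B} occur
in r-type $(q,q-1)$ for every $q\ge4$. The group of even sign changes of
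$\R^{q-1}$ has no wall. The corresponding group of $\R^{q-2}$, multiplied by
$\{\pm1\}$ acting on an additional line, has one.

For a continuous example, let ${\rm U}(3)$ act by conjugation on pairs of
Hermitian $3\times3$ matrices, as in the description of quark masses and
mixings. The r-type is $(11,10)$ \cite{Ter}. The non-principal orbits are those
of reducible pairs and form a set of dimension $7$, so there is no wall. The
orbit space is therefore homeomorphic to $\R^{10}$.

The hypothesis of Theorem~\ref{B} is not necessary. The symmetric group on
three letters acts on $\R^2\oplus\R^2=\C^2$ as a complex reflection group, with
quotient $\C^2$. By Molien's formula, its real invariants have Hilbert series
\[
\frac{1+t^2+2t^3+t^4+t^6}{(1-t^2)^2(1-t^3)^2}.
\]
The numerator is $t^3(y^3-2y+2)$ with $y=t+t^{-1}$, and this cubic has non-real
roots. So the series has zeros off the unit circle, which cannot happen for a
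complete intersection.

Finally, our classification is up to homeomorphism. We do not list the
individual $\wP$-matrices for $q\ge4$, as \cite{Val,SV} do for $q=3$.

\begin{thebibliography}{99}
\small
\bibitem{PS} C. Procesi and G. Schwarz, \emph{Invent. Math.} {\bf 81}, 539 (1985).
\bibitem{Sar} G. Sartori, \emph{Riv. Nuovo Cimento} {\bf 14}, 1 (1991).
\bibitem{ST} G. Sartori and V. Talamini, \emph{Commun. Math. Phys.} {\bf 139},
559 (1991); arXiv:hep-th/9512067.
\bibitem{Val} G. Valente, \emph{The orbit space approach to the theory of phase
transitions: the non-coregular case}, arXiv:cond-mat/0008028.
\bibitem{SV} G. Sartori and G. Valente, arXiv:hep-th/0008024.
\bibitem{Str} E. Straume, \emph{Differential Geom. Appl.} {\bf 4}, 1 (1994).
\bibitem{Sty} O. G. Styrt, \emph{Trans. Moscow Math. Soc.} {\bf 70}, 171 (2009);
\emph{Izv. Math.} {\bf 75}, 815 (2011).
\bibitem{KW} V. Kac and K. Watanabe, \emph{Bull. Amer. Math. Soc.} {\bf 6}, 221
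(1982).
\bibitem{Lan} C. Lange, \emph{J. Topol.} {\bf 9}, 1109 (2016);
\emph{Trans. Amer. Math. Soc.} {\bf 372}, 2799 (2019).
\bibitem{KN} G. Kempf and L. Ness, \emph{Lecture Notes in Math.} {\bf 732}, 233
(1979); G. Schwarz, The topology of algebraic quotients, \emph{Progr. Math.}
{\bf 80}, 135 (1989).
\bibitem{Bre} G. Bredon, \emph{Introduction to Compact Transformation Groups},
Academic Press (1972).
\bibitem{Luna} D. Luna, \emph{M\'em. Soc. Math. France} {\bf 33}, 81 (1973).
\bibitem{Sch} G. Schwarz, \emph{Publ. Math. IH\'ES} {\bf 51}, 37 (1980).
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge
University Press (1993).
\bibitem{Mil} J. Milnor, \emph{Singular Points of Complex Hypersurfaces},
Princeton University Press (1968).
\bibitem{Hamm} H. Hamm, \emph{Math. Ann.} {\bf 191}, 235 (1971).
\bibitem{AF} A. Andreotti and T. Frankel, \emph{Ann. of Math.} {\bf 69}, 713
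(1959).
\bibitem{Arm} M. A. Armstrong, \emph{Proc. Amer. Math. Soc.} {\bf 84}, 267
(1982).
\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, \emph{Ann. Fac. Sci. Toulouse
Math.} {\bf 30}, 985 (2021).
\bibitem{BS} W. Bruns and R. Schw\"anzl, \emph{Bull. London Math. Soc.}
{\bf 22}, 439 (1990).
\bibitem{Poi} M. H. A. Newman, \emph{Ann. of Math.} {\bf 84}, 555 (1966);
M. Freedman, \emph{J. Differential Geom.} {\bf 17}, 357 (1982); for Perelman's
theorem, J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture},
Amer. Math. Soc. (2007).
\bibitem{Bro} M. Brown, \emph{Ann. of Math.} {\bf 75}, 331 (1962);
\emph{Bull. Amer. Math. Soc.} {\bf 66}, 74 (1960);
\emph{Proc. Amer. Math. Soc.} {\bf 12}, 812 (1961).
\bibitem{Per} G. Perelman, \emph{Alexandrov's spaces with curvatures bounded
from below II}, preprint (1991).
\bibitem{Ter} Y. Teranishi, \emph{Nagoya Math. J.} {\bf 104}, 149 (1986).
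\end{thebibliography}
\end{document}
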